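\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title[A short proof of stability for the Navier-Stokes-Poisson equations]
{A short proof of stability and decay for the Navier-Stokes-Poisson equations
with non-flat doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Tan, Wang and Wang on the
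compressible Navier-Stokes-Poisson equations in $\R^3$: the steady state is
stable for a large doping profile, and perturbations in $L^p$, $1\le p<3/2$,
decay algebraically when the profile is nearly flat. Both follow from the basic
energy law and a single estimate of the highest derivatives. The spectral
analysis reduces to one damped oscillator. The decay theorem is obtained in
$H^3$ instead of $H^4$.
\end{abstract}
\maketitle

\section{Introduction}

A viscous gas of electrons moving through a fixed background of ions in $\R^3$
obeys the Navier-Stokes-Poisson system
\begin{equation}\label{NSP}
\begin{cases}
\pa_t\rho+\diver(\rho u)=0,\\
\pa_t(\rho u)+\diver(\rho u\otimes u)+\na P(\rho)-Lu=\rho\na\phi,\\
\Delta\phi=\rho-b,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\qquad L=\mu\Delta+(\mu+\mu')\na\diver .
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the potential $\phi$.
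The pressure $P$ is smooth with $P'>0$ on $(0,\infty)$, and $\mu>0$,
$\mu'+\frac23\mu\ge0$. The doping profile $b(x)$ is smooth and positive, and it
tends to a constant $\bar b>0$ at infinity. An equilibrium at rest is a solution
of
\begin{equation}\label{state}
\na P(\rho_s)=\rho_s\na\phi_s,\qquad \Delta\phi_s=\rho_s-b,\qquad
\rho_s>0,\qquad\lim_{|x|\to\infty}\rho_s=\bar b.
\end{equation}

For constant $b$, small global solutions and their decay were studied by Li,
Matsumura and Zhang \cite{LMZ}, following Matsumura and Nishida \cite{MN}. Wang
\cite{W} showed that the velocity and the electric field together decay like a
solution of the heat equation. For non-constant $b$, Tan, Wang and Wang
\cite{TWW} proved stability with no smallness condition on $b$, and decay rates
for $b$ near $\bar b$. Another approach to stability, by induction on the order
of the derivatives, is due to Feng and Liu \cite{FL}, and an exterior problem is
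treated in \cite{DL}. For the related problem of Navier-Stokes flow under a
potential force, see \cite{DUYZ,O,NWZ}. The purpose of this paper is to prove
both theorems of \cite{TWW} by a much shorter argument.

\medskip
\noindent\textbf{Notations.}
We fix an integer $k\ge3$ and a number $B$ such that
\begin{equation}\label{B}
B^{-1}\le b\le B,\qquad \norm{\na b}_{H^k}\le B.
\end{equation}
Such a $B$ exists whenever $\na b\in H^k$. The positive constants $c,C$, and
those implicit in $\ls$ and in the two-sided relation $\approx$, depend only on
$k,B,\mu,\mu',P$ unless we say otherwise. We abbreviate $\norm{\cdot}_{L^2}$ to
$\norm{\cdot}$, and integrals without limits are over $\R^3$. If $\ell$ is
negative or fractional, $\na^\ell$ is the Fourier multiplier $|\xi|^\ell$. The
size of the data is measured by
\[
I=\norm{(\rho_0-\rho_s,u_0)}_{H^k}+\norm{\na^{-1}(\rho_0-\rho_s)}.
\]
A solution on $[0,T]$ is understood to satisfy $\inf\rho>0$ and
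\[
(\rho-\rho_s,u)\in C([0,T];H^k),\qquad u\in L^2(0,T;H^{k+1}),\qquad
\na\phi-\na\phi_s\in C([0,T];L^2).
\]

The first theorem allows the doping profile to be large.

\begin{theorem}\label{existence}
Let $\na b\in H^k$, $k\ge3$, and let $(\rho_s,\phi_s)$ be the steady state of
Proposition \ref{prop}. If $I$ is small enough, then \eqref{NSP} has a unique
global solution, and for every $t\ge0$,
\begin{equation}\label{main}
\norm{(\rho-\rho_s,u)(t)}_{H^k}^2+\norm{(\na\phi-\na\phi_s)(t)}^2
+\int_0^t\left(\norm{\rho-\rho_s}_{H^k}^2+\norm{\na u}_{H^k}^2\right)d\tau
\le CI^2.
\end{equation}
\end{theorem}

The second gives the rates of convergence for a nearly flat profile.

\begin{theorem}\label{decay}
In the setting of Theorem \ref{existence}, let $1\le p,r<3/2$ and
\[
\zeta=\frac32\left(\frac1{\max\{p,r\}}-\frac12\right).
\]
There is $\varepsilon_0>0$, depending only on $r,k,B,\mu,\mu',P$, with the
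following property. If $I+\norm{b-\bar b}_{L^r}\le\varepsilon_0$ and
$(\na^{-1}(\rho_0-\rho_s),u_0)\in L^p$, then
\begin{align}
\norm{\na^\ell(\rho-\rho_s)(t)}_{H^{k-\ell}}
&\le C_0(1+t)^{-\zeta-\frac\ell2-\frac12},&&0\le\ell\le\tfrac12,\label{d1}\\
\norm{\na^\ell u(t)}_{H^{k-\ell}}
&\le C_0(1+t)^{-\zeta-\frac\ell2},&&0\le\ell\le\tfrac32,\label{d2}\\
\norm{(\rho-\rho_s,u)(t)}_{L^\infty}&\le C_0(1+t)^{-\zeta-\frac34}.\label{d3}
\end{align}
The constant $C_0$ depends also on $p$, $r$ and the $L^p$ norm of the data,
which need not be small.
\end{theorem}

\begin{remark}
Theorem \ref{existence} is the stability theorem of \cite{TWW}. The decay theorem
of \cite{TWW} assumes in addition that $k\ge4$, that $r>1$ and that
$\norm{\na b}_{H^k}$ is small. Under the last condition, Sobolev's inequality
$\norm{b-\bar b}_{L^\infty}\le C\norm{\na b}_{H^1}$ lets us choose $B$ in terms
of $\bar b$ alone. That theorem is therefore contained in Theorem \ref{decay}.
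\end{remark}

Let $U=(u,\na\phi-\na\phi_s)$. Both proofs rest on the inequality
\[
\frac{d}{dt}\cH+c\left(\cH+\norm{\na^{k+1}U}^2\right)\le CZ^2,\qquad
Z=\norm{\widehat U}_{L^1(|\xi|\le R)}
+\norm{|\xi|^{3/2}\widehat U}_{L^2(|\xi|\le R)},
\]
where $R$ is fixed and $\cH$ controls the derivatives of order $k$. To obtain it
we differentiate the equations at the highest order only. No error term has to
carry a small factor, so one product inequality handles all of them. The
quantity $Z$ is then used three times. The bound $Z\ls\norm U$ and the physical
energy give global existence. The bound $Z\ls\norm{\na U}$ gives the time
integral in \eqref{main}. Finally, $Z$ scales like $\norm U_{L^\infty}$, so under
the linear flow it is integrable in time for data in $L^r$, $r<3/2$. This gives
the decay. Since $Z$ involves only bounded frequencies, the nonlinearity has to
be estimated only in $L^r$.

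In this way the six energy lemmas of \cite{TWW} are replaced by two. We need no
fractional commutator estimates, no estimates of the Taylor remainder of the
enthalpy, and no $L^p$--$L^q$ theory of the Green function. Apart from textbook
facts, we quote only the Moser inequalities and the standard local existence
theory, on which \cite{TWW} also relies.

Several of the ideas come from earlier work. The cross term between the velocity
and the density gradient is that of \cite{MN,K}. Inequalities that bound high
norms by low ones near a large profile are the nonlinear damping estimates of
shock wave theory \cite{MZ}. The use of the semigroup at low frequencies and of
energy estimates at high frequencies appears in \cite{O} and, for the
Navier-Stokes-Poisson system with an external force, in \cite{LZ}. The unknown
$U$ is taken from \cite{W}. From \cite{TWW} we keep the idea of closing the decay
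estimate in $L^\infty\cap\dot H^{3/2}$, and the distinction between $r\ge6/5$ and
$r<6/5$.

Section \ref{s2} constructs the steady state. Theorem \ref{existence} is proved
in Section \ref{s3} and Theorem \ref{decay} in Section \ref{s4}. The standard
tools are stated in the Appendix.

\section{Steady state}\label{s2}

The existence of the steady state is known \cite{HJW}. We include a proof because
it also yields the bounds that we need. Let $h(z)=\int_{\bar b}^zP'(s)s^{-1}ds$
be the enthalpy.

\begin{proposition}\label{prop}
Under \eqref{B}, the problem \eqref{state} has a classical solution, unique up to
a constant in $\phi_s$. It satisfies $\inf b\le\rho_s\le\sup b$ and
\begin{equation}\label{rhos}
\norm{\na\rho_s}_{H^k}\ls\norm{\na b}_{H^k},\qquad
\norm{\rho_s-\bar b}_{L^q}\ls\norm{b-\bar b}_{L^q}\quad(1\le q\le\infty).
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\phi_s=h(\rho_s)$ and put $G=h^{-1}$. Then \eqref{state} reads
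$\Delta\phi_s=G(\phi_s)-b$ with $\phi_s\to0$ at infinity, and uniqueness follows
from the maximum principle. Choose constants with $0<\lambda_0\le G'\le\lambda$
on $h([B^{-1},B])$, and consider the map
\[
\psi\mapsto(\lambda-\Delta)^{-1}\left(\lambda\psi-G(\psi)+b\right).
\]
The kernel of $(\lambda-\Delta)^{-1}$ is positive with mass $1/\lambda$, and
$\lambda\psi-G(\psi)$ is nondecreasing in $\psi$ with Lipschitz constant
$\lambda-\lambda_0$. So the map preserves the continuous functions with values in
$h([\inf b,\sup b])$, and it contracts every $L^q$ distance by the factor
$1-\lambda_0/\lambda$. Its iterates starting from $0$ vanish at infinity and
converge uniformly to a solution $\phi_s$.

Run the same iteration with another continuous profile $\tilde b$ taking values
in $[\inf b,\sup b]$, and call the limit $\tilde\phi_s$. Comparing the iterates
and summing a geometric series, we get
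\[
\norm{\phi_s-\tilde\phi_s}_{L^q}\le\lambda_0^{-1}\norm{b-\tilde b}_{L^q}.
\]
The choice $\tilde b=\bar b$ gives the second bound in \eqref{rhos}. The choice
$\tilde b=b(\cdot+y)$, $y\to0$, gives $\norm{\na\phi_s}\ls\norm{\na b}$. By the
equation and \eqref{comp},
$\norm{\na\phi_s}_{H^{j+2}}\ls\norm{\na\phi_s}_{H^j}+\norm{\na b}_{H^j}$ for
$0\le j\le k$. The first bound follows by induction and \eqref{comp}.
\end{proof}

\section{Global existence for a large doping profile}\label{s3}

We set
\[
\varrho=\rho-\rho_s,\qquad E=\na\phi-\na\phi_s,\qquad U=(u,E),\qquad
a=\int_0^1h'(\rho_s+\theta\varrho)\,d\theta,
\]
so that $h(\rho)-h(\rho_s)=a\varrho$. Let $Q=\na\Delta^{-1}\diver$ be the
orthogonal projection onto gradients. Then \eqref{NSP} gives
\begin{equation}\label{per}
\begin{cases}
\pa_t\varrho+u\cdot\na\varrho+\rho\diver u=-u\cdot\na\rho_s,\\
\pa_tu+\na(a\varrho)-\rho^{-1}Lu=E-u\cdot\na u,\\
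\pa_tE=-Q(\rho u).
\end{cases}
\end{equation}
Since $E=QE$ and $\diver E=\varrho$, we have
$|\widehat\varrho|=|\xi||\widehat E|$, and hence
$\norm{\na^\ell\varrho}=\norm{\na^{\ell+1}E}$.

\subsection{Energy estimates}

Fix $\delta_0\in(0,1]$ so small that $\norm{\varrho}_{H^k}\le\delta_0$ implies
$|\varrho|\le1/(2B)$. In this subsection we consider a solution on $[0,T]$ with
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\norm{(\varrho,u)(t)}_{H^k}\le\delta_0.
\end{equation}
By Proposition \ref{prop} and \eqref{comp},
\begin{equation}\label{coef}
\rho\approx1,\qquad a\approx1,\qquad
\norm{\na(\rho,\rho^{-1},a)}_{H^{k-1}}\ls1.
\end{equation}
As $k\ge3$, these gradients are also bounded in $L^\infty$, and so are $u$ and
$\na u$. We start with the physical energy and the dissipation of $\varrho$.

\begin{lemma}\label{low}
For $0\le t\le T$,
\begin{gather}
\norm{(\varrho,U)(t)}^2+\int_0^t\norm{\na u}^2d\tau\ls I^2,\label{e0}\\
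\int_0^t\norm{\na U}^2d\tau\ls I^2+\int_0^t\norm{\na^2u}^2d\tau
+\norm{\na u(t)}^2.\label{e1}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma=a\varrho$ and
$\Pi=\int_{\rho_s}^{\rho}(h(s)-h(\rho_s))\,ds\approx\varrho^2$. We have
\[
\int\rho u\cdot\na\sigma=\int\sigma\,\pa_t\rho=\frac d{dt}\int\Pi,\qquad
\int\rho u\cdot E=\int Q(\rho u)\cdot E=-\frac12\frac d{dt}\norm E^2.
\]
Testing the second equation of \eqref{per} with $\rho u$ therefore gives
\[
\frac d{dt}\int\left(\tfrac12\rho|u|^2+\Pi+\tfrac12|E|^2\right)
+\mu\norm{\na u}^2+(\mu+\mu')\norm{\diver u}^2=0.
\]
Since $\mu+\mu'>0$, this proves \eqref{e0}. Testing the same equation with
$\na\sigma$ gives
\[
-\frac d{dt}\int\sigma\diver u+\norm{\na\sigma}^2+\int a\varrho^2
=\int(\rho^{-1}Lu-u\cdot\na u)\cdot\na\sigma-\int\pa_t\sigma\diver u .
\]
Here $\pa_t\sigma=-h'(\rho)\diver(\rho u)$, so
$\norm{\pa_t\sigma}\ls\norm{\na u}+\norm{\na\rho}_{L^3}\norm u_{L^6}
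\ls\norm{\na u}$. The right-hand side is thus at most
$\norm{\na\sigma}^2+C\norm{\na u}_{H^1}^2$. Integrating in time, and using
\eqref{e0} and $\norm{\na E}=\norm\varrho$, we obtain \eqref{e1}.
\end{proof}

The next lemma is our only estimate of higher derivatives.

\begin{lemma}\label{high}
Let $D=\norm{\na^{k+1}U}$. There are a constant $R\ge1$, depending only on
$k,B,\mu,\mu',P$, and a functional
$\cH\approx\norm{\na^k\varrho}^2+\norm{\na^{k-1}u}_{H^1}^2$ such that
\begin{equation}\label{damp}
\frac d{dt}\cH+c\,(\cH+D^2)\le CZ^2,\qquad
Z=\norm{\widehat U}_{L^1(|\xi|\le R)}
+\norm{|\xi|^{3/2}\widehat U}_{L^2(|\xi|\le R)}.
\end{equation}
\end{lemma}

\begin{proof}
The terms of lower order will be measured by
\[
\Lambda=\norm U_{W^{1,\infty}}+\norm{\na^{k-1}U}_{H^1}.
\]
For $|\beta|=k-1$, put $v=\pa^\beta u$ and $w=\na\pa^\beta\varrho$. By
\eqref{per},
\begin{equation}\label{vw}
\pa_tw+u\cdot\na w+\rho\na\diver v=f,\qquad \pa_tv+aw-\rho^{-1}Lv=g,
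\end{equation}
where, with brackets denoting commutators,
\begin{align*}
f&=-[\na\pa^\beta,u]\cdot\na\varrho-[\na\pa^\beta,\rho]\diver u
-\na\pa^\beta(u\cdot\na\rho_s),\\
g&=\pa^\beta E-\pa^\beta(u\cdot\na u)-[\na\pa^\beta,a]\varrho
+[\pa^\beta,\rho^{-1}]Lu.
\end{align*}
By the Leibniz rule, $f$ and $g-\pa^\beta E$ are sums of products
$\pa^\alpha A\,\pa^{\alpha'}V$ with $|\alpha|+|\alpha'|=k-1$, where,
componentwise,
\[
A\in\{\na\varrho,\ \na\rho,\ \na\rho_s,\ \na^2\rho_s,\ u,\ \na a,\
\na(\rho^{-1})\},\qquad V\in\{u,\ \na u,\ \varrho\}.
\]
Every such $A$ is bounded in $H^{k-1}\subset L^\infty$, and every such $V$
satisfies $\norm V_{L^\infty}+\norm{\na^{k-1}V}\ls\Lambda$. Hence \eqref{prod}
and then \eqref{vw} give
\begin{equation}\label{fg}
\norm{(f,g)}+\norm v_{H^1}\ls\Lambda,\qquad
\norm{\pa_tv}+\norm{\pa_tw}_{H^{-1}}\ls\Lambda+D.
\end{equation}

Write $\equiv$ for equality up to $O(\Lambda^2+\Lambda D)$, and set
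\[
\nu=2\mu+\mu',\qquad\chi=a+\rho^{-1},\qquad\omega=\nu\chi/\rho\approx1 .
\]
Since $\omega$ is a smooth function of $(\rho_s,\rho)$, the continuity equation
gives $|\pa_t\omega+\diver(\omega u)|\ls|u|+|\na u|\ls\Lambda$. Also
$\norm w^2\ls\norm w\le D$ by \eqref{apriori}. Testing the first equation of
\eqref{vw} with $\omega w$, which is justified by Friedrichs mollification, we
find
\begin{equation}\label{id1}
\frac d{dt}\int\frac\omega2|w|^2\equiv-\nu\int\chi w\cdot\na\diver v.
\end{equation}
For any fixed $M>0$, the second equation of \eqref{vw} and \eqref{fg} yield
\begin{align}
&\frac d{dt}\int\left(\frac\mu2|\na v|^2+\frac{\mu+\mu'}2|\diver v|^2
+v\cdot w+M|v|^2\right)\equiv\int\pa_tv\cdot(w-Lv)\nonumber\\
&\qquad\equiv-\int\left(a|w|^2+\rho^{-1}|Lv|^2\right)+\int\chi w\cdot Lv.
\label{id2}
\end{align}
The two integrals containing $\chi$ cancel to leading order. Indeed,
$L=\nu\na\diver-\mu\curl\curl$ and $\curl w=0$, so
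\[
\int\chi w\cdot(Lv-\nu\na\diver v)=-\mu\int(\na\chi\times w)\cdot\curl v\equiv0.
\]

Let $\cH$ be the sum over $|\beta|=k-1$ of the integrals differentiated in
\eqref{id1} and \eqref{id2}. It has the stated size once $M$ is fixed large
enough. Since $\norm{Lv}\ge\mu\norm{\na^2v}$ and $\cH\ls D^2+\Lambda^2$, adding
\eqref{id1} to \eqref{id2} and using Young's inequality gives
\[
\frac d{dt}\cH+c\,(\cH+D^2)\le C\Lambda^2.
\]
Finally, split $\widehat U$ at $|\xi|=R\ge1$. By the Cauchy-Schwarz inequality,
$\int_{|\xi|>R}|\xi||\widehat U|\,d\xi\ls R^{3/2-k}D$. Together with
Plancherel's theorem and $k\ge3$, this shows that $\Lambda\ls R^kZ+R^{-1}D$,
uniformly in $R$. Fixing $R$ large proves \eqref{damp}.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

As long as \eqref{apriori} holds, \eqref{damp} gives
\begin{equation}\label{gron}
\cH(t)\ls e^{-ct}I^2+\int_0^te^{-c(t-\tau)}Z^2(\tau)\,d\tau.
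\end{equation}
By \eqref{e0} we have $Z\ls\norm U\ls I$. So $\cH\ls I^2$, and using \eqref{e0}
again,
\begin{equation}\label{sup}
\norm{(\varrho,u)(t)}_{H^k}+\norm{E(t)}\le C_1I
\end{equation}
with $C_1\ge1$ independent of $T$. If $C_1I<\delta_0$, this improves
\eqref{apriori}. By Lemma \ref{local} and continuity, the solution is global and
unique, and \eqref{sup} holds for all $t\ge0$.

It remains to bound the time integral. Since $|\xi|^{-1}$ is locally square
integrable in $\R^3$, we have $Z\ls\norm{\na U}$. We integrate \eqref{damp} and
use \eqref{e1} and \eqref{sup}, and then interpolation and \eqref{e0}. For every
$\eta>0$ this gives
\[
\int_0^t\left(D^2+\norm{\na U}^2\right)d\tau
\le CI^2+C\int_0^t\norm{\na^2u}^2d\tau\le C_\eta I^2+\eta\int_0^tD^2d\tau.
\]
Take $\eta=1/2$. As
$D^2+\norm{\na U}^2\approx\norm\varrho_{H^k}^2+\norm{\na u}_{H^k}^2$, we arrive
at \eqref{main}.\hfill$\Box$

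\section{Time decay for a small doping profile}\label{s4}

In view of \eqref{gron}, only the frequencies $|\xi|\le R$ remain to be
estimated. With $\bar a=h'(\bar b)$, the last two equations of \eqref{per} read
\begin{equation}\label{const}
\begin{cases}
\pa_tu+\bar a\na\diver E-E-\bar b^{-1}Lu=N_1-\na N_2,\\
\pa_tE+\bar b\,Qu=-QN_3,
\end{cases}
\end{equation}
where $N=(N_1,N_2,N_3)$ is given by
\[
N_1=(\rho^{-1}-\bar b^{-1})Lu-u\cdot\na u,\qquad N_2=(a-\bar a)\varrho,\qquad
N_3=(\rho-\bar b)u.
\]
We have the pointwise bound
\begin{equation}\label{Npt}
|N|\ls\left(|\rho_s-\bar b|+|\varrho|\right)
\left(|\varrho|+|u|+|\na^2u|\right)+|u||\na u|.
\end{equation}
In this section constants may depend on $r$. Any dependence on $p$ is displayed.

\subsection{Duhamel formula at low frequencies}

\begin{lemma}\label{duh}
For all $t\ge0$ and almost every $|\xi|\le R$,
\begin{equation}\label{duhamel}
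|\widehat U(t,\xi)|\ls e^{-c|\xi|^2t}|\widehat U(0,\xi)|
+\int_0^te^{-c|\xi|^2(t-\tau)}|\widehat N(\tau,\xi)|\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\xi$, the system \eqref{const} is a linear differential equation for
pairs $(\widehat u,\widehat E)$ with $\widehat E$ parallel to $\xi$. Its source
is such a pair, of size $O(|\widehat N|)$. By Duhamel's formula it suffices to
treat $N=0$. The part of $\widehat u$ orthogonal to $\xi$ is then multiplied by
$e^{-\mu|\xi|^2t/\bar b}$. The components $y=\widehat E\cdot\xi/|\xi|$ and
$z=\widehat u\cdot\xi/|\xi|$ satisfy $y'=-\bar bz$ and
\[
y''+\gamma y'+\Omega y=0,\qquad\gamma=\nu|\xi|^2/\bar b,\qquad
\Omega=\bar b\,(1+\bar a|\xi|^2).
\]
For $|\xi|\le R$, the function $W=|y'|^2+|y'+\gamma y|^2+2\Omega|y|^2$ is
comparable to $|y|^2+|z|^2$, and
$W'=-2\gamma\left(|y'|^2+\Omega|y|^2\right)\le-c|\xi|^2W$.
\end{proof}

We now introduce
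\begin{gather*}
\kappa=\zeta+\frac34=\frac3{2\max\{p,r\}}\in\left(1,\frac32\right],\qquad
K=I+\norm{(\na^{-1}(\rho_0-\rho_s),u_0)}_{L^p},\\
Y=\norm{(\varrho,u)}_{L^\infty}+\norm{\na^{1/2}\varrho}_{H^{k-1/2}}
+\norm{\na^{3/2}u}_{H^{k-3/2}},\qquad
S(t)=\sup_{0\le\tau\le t}(1+\tau)^\kappa\norm{N(\tau)}_{L^r}.
\end{gather*}
The following lemma reduces the theorem to a bound for $S$.

\begin{lemma}\label{reduce}
For all $t\ge0$,
\begin{equation}\label{YU}
Y(t)\ls(1+t)^{-\kappa}(K+S(t)),\qquad
\norm{U(t)}\le C_p(1+t)^{-\zeta}(K+S(t)).
\end{equation}
If $S$ is bounded, then \eqref{d1}--\eqref{d3} hold.
\end{lemma}

\begin{proof}
Let $1\le q\le2$, with conjugate exponent $q'$. For $\ell\in\{0,3/2\}$ and any
function $F(\xi)$, H\"older's inequality gives
\begin{align*}
\norm{e^{-c|\xi|^2t}F}_{L^1(|\xi|\le R)}
&\ls(1+t)^{-\frac3{2q}}\norm F_{L^{q'}},\\
\norm{|\xi|^\ell e^{-c|\xi|^2t}F}_{L^2(|\xi|\le R)}
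&\ls(1+t)^{-\frac3{2q}+\frac34-\frac\ell2}\norm F_{L^{q'}},
\end{align*}
uniformly in $q$. By the Hausdorff-Young inequality,
$\norm{\widehat U(0)}_{L^{p'}}\ls K$ and
$\norm{\widehat N}_{L^{r'}}\ls\norm N_{L^r}$. So \eqref{duhamel} and Lemma
\ref{conv} yield
\[
Z(t)\ls K(1+t)^{-\kappa}
+S(t)\int_0^t(1+t-\tau)^{-\frac3{2r}}(1+\tau)^{-\kappa}d\tau
\ls(1+t)^{-\kappa}(K+S(t))
\]
and, since $\kappa>1$,
\[
\norm{\widehat U(t)}_{L^2(|\xi|\le R)}\ls K(1+t)^{-\zeta}
+S(t)\int_0^t(1+t-\tau)^{-\zeta}(1+\tau)^{-\kappa}d\tau
\le C_p(1+t)^{-\zeta}(K+S(t)).
\]
By \eqref{gron}, $\cH^{1/2}$ obeys the same bound as $Z$. Splitting at $|\xi|=R$,
we have $Y\ls Z+\cH^{1/2}$ and
$\norm U\ls\norm{\widehat U}_{L^2(|\xi|\le R)}+\cH^{1/2}$. This proves
\eqref{YU}.

If $S$ is bounded, the estimate of $Y$ contains \eqref{d3} and gives
$\norm{\na^{3/2}U}+\norm{\na^k(\varrho,u)}\le C_0(1+t)^{-\kappa}$. Interpolation
with the estimate of $\norm U$ gives
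$\norm{\na^\ell U}\le C_0(1+t)^{-\zeta-\ell/2}$ for $0\le\ell\le3/2$. As
$\norm{\na^\ell\varrho}=\norm{\na^{\ell+1}E}$, both \eqref{d1} and \eqref{d2}
follow.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

Define $m\in[2,6)$ by $1/m=1/r-1/2$, and let
\[
\varepsilon=I+\norm{b-\bar b}_{L^r}+\norm{b-\bar b}_{L^m}.
\]
This number is small when $\varepsilon_0$ is small, because
\begin{equation}\label{bq}
\norm{b-\bar b}_{L^q}\le B^{1-r/q}\varepsilon_0^{r/q}\qquad(r\le q<\infty).
\end{equation}
By \eqref{Npt} and H\"older's inequality, followed by \eqref{rhos} and
\eqref{sup},
\begin{align}
\norm N_{L^r}&\ls\norm{\rho_s-\bar b}_{L^r}\norm{(\varrho,u)}_{L^\infty}
+\norm{(\rho_s-\bar b,\varrho)}_{L^m}\norm{\na^2u}+J\nonumber\\
&\ls\varepsilon Y+J,\qquad\text{where }
J=\norm{(\varrho,u)}\,\norm{(\varrho,\na u)}_{L^m}.\label{Nr}
\end{align}
In particular, $S(t)$ is finite for each $t$.

\smallskip
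\emph{Case 1: $6/5\le r<3/2$.} Here $3\le m<6$. The embeddings
$\dot H^{1/2}\subset L^3$ and $\dot H^1\subset L^6$ give $J\ls IY$. Thus
\eqref{Nr} and \eqref{YU} imply $S(t)\ls\varepsilon(K+S(t))$, and $S$ is bounded
if $\varepsilon_0$ is small.

\smallskip
\emph{Case 2: $1\le r<6/5$.} By \eqref{bq}, for small $\varepsilon_0$ we may
apply Case 1 and Lemma \ref{reduce} with $6/5$ in place of $r$. Hence \eqref{d1}
and \eqref{d2} hold with $\zeta_0=\min\{\zeta,1/2\}$ in place of $\zeta$, and
\[
J\ls\norm{(\varrho,u)}\,\norm{(\varrho,\na u)}_{H^1}
\le C_0(1+t)^{-2\zeta_0-\frac12}\le C_0(1+t)^{-\kappa}.
\]
The last step uses $1/4<\zeta\le3/4$. Now \eqref{Nr} and \eqref{YU} imply
$S(t)\ls\varepsilon(K+S(t))+C_0$, and $S$ is again bounded.

\smallskip
In both cases Lemma \ref{reduce} completes the proof.\hfill$\Box$

\appendix
\section{Analytic tools}

The following inequalities are classical consequences of the Gagliardo-Nirenberg
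inequality; see \cite{N} and \cite[Proposition 2.1]{M}.

\begin{lemma}
Let $j\ge1$ be an integer, and let $A,V$ be bounded functions, possibly vector
valued, with $\na^jA,\na^jV\in L^2$. If $|\alpha|+|\alpha'|=j$, then
\begin{equation}\label{prod}
\norm{\pa^\alpha A\,\pa^{\alpha'}V}\le
C_j\left(\norm A_{L^\infty}\norm{\na^jV}+\norm{\na^jA}\norm V_{L^\infty}\right).
\end{equation}
If $F$ is smooth near a compact set $\mathcal K$ containing the range of $V$,
then
\begin{equation}\label{comp}
\norm{\na^j(F(V))}\le C_{j,F,\mathcal K}\norm{\na^jV}.
\end{equation}
\end{lemma}

We also used an elementary bound for convolutions in time.

\begin{lemma}\label{conv}
If $\alpha>1$ and $0\le\beta\le\alpha$, then
\[
\int_0^t(1+t-\tau)^{-\alpha}(1+\tau)^{-\beta}d\tau
=\int_0^t(1+t-\tau)^{-\beta}(1+\tau)^{-\alpha}d\tau\le C_\alpha(1+t)^{-\beta}.
\]
\end{lemma}

\begin{proof}
The first integrand is at most $2^\alpha(1+t)^{-\beta}(1+t-\tau)^{-\alpha}$ for
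$\tau\ge t/2$, and at most $2^\alpha(1+t)^{-\beta}(1+\tau)^{-\alpha}$ for
$\tau\le t/2$.
\end{proof}

Finally, we state the standard local theory.

\begin{lemma}\label{local}
Assume \eqref{B}, $I<\infty$ and $\inf\rho_0>0$. Then \eqref{NSP} has a unique
solution on an interval $[0,T]$, where $T>0$ depends on the data only through an
upper bound for $I$ and a positive lower bound for $\rho_0$.
\end{lemma}

This is given by the usual iteration for hyperbolic-parabolic systems
\cite{MN,K}. For $\tilde u$ in a ball of $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$, one
solves in turn the linear equations
\[
\pa_t\varrho+\diver(\varrho\tilde u)=-\diver(\rho_s\tilde u),\qquad
\pa_tE=-Q(\rho\tilde u),\qquad
\pa_tu-\rho^{-1}Lu=E-\na(a\varrho)-\tilde u\cdot\na\tilde u.
\]
The doping profile and the field add only terms of lower order. Indeed,
$\diver(\rho_s\tilde u)$ is $O(T^{1/2})$ in $L^1(0,T;H^k)$ by \eqref{rhos}, and
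$E-E(0)$ is $O(T)$ in $C([0,T];H^k)$. As for the Navier-Stokes equations, when
$T$ is small the map $\tilde u\mapsto u$ preserves a suitable ball and contracts
in $C([0,T];L^2)\cap L^2(0,T;H^1)$.

\end{document}
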